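# Schrödinger heat kernels on parabolic manifolds without connected annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves-McCleary and Saloff-Coste proved two-sided heat kernel estimates for $\Delta+W$ on parabolic manifolds that satisfy Gaussian bounds and have relatively connected annuli. We remove the connectivity hypothesis and enlarge the class of potentials. Their critical estimate and their subcritical upper bound remain true. Their subcritical lower bound can fail, and we prove a two-sided estimate that always holds. We also give necessary and sufficient conditions, on the manifold and on the potential, for their subcritical formula.

## 1. Introduction

Throughout, $(M,\mu)$ is a complete, connected, non-compact, **parabolic** weighted manifold that satisfies volume doubling and the Poincaré inequality. The last two conditions are together equivalent to two-sided Gaussian heat kernel bounds. The Laplacian is $\Delta=-\operatorname{div}_\mu\nabla\ge0$. Potentials are real, Borel and locally bounded, and $p^W$ is the minimal heat kernel of $\Delta+W$. A nonnegative operator $\Delta+W$ is *subcritical* if it has a Green function, and *critical* otherwise.

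Fix $o\in M$. Put $|x|=d(o,x)$, $\langle x\rangle=\max(1,|x|)$, $D_r=B(o,r)$, $V(x,r)=\mu(B(x,r))$ and $V(r)=V(o,r)$. Let
$$H(r)=1+\Big(\int_1^r\frac{2s\,ds}{V(s)}\Big)_+,\qquad H(x)=H(|x|).$$
Parabolicity means that $H(r)\to\infty$. Set
$$\mathcal G_c=\frac{e^{-c\,d(x,y)^2/t}}{V(x,\sqrt t)},\qquad \rho=\max(\langle x\rangle,\langle y\rangle,\sqrt t).$$
We write $p\approx F_c$ if $cF_C\le p\le CF_c$ for some $c,C>0$ and all $t,x,y$. Consider the estimates
$$\text{(S)}\quad p^W\approx\frac{H(x)H(y)}{H(\rho)^2}\,\mathcal G_c,\qquad\qquad \text{(C)}\quad p^W\approx\mathcal G_c .$$

### 1.1 Previous results

Condition (RCA) says that, for some $A$, any two points with $|x|=|y|=r$ can be joined in $D_{Ar}\setminus D_{r/A}$. Let $\widehat H(y)=1+\big(\int_1^{|y|}2s\,V(y,s)^{-1}ds\big)_+$.

**Theorem A** (Graves-McCleary and Saloff-Coste [GMS]). *Assume (RCA). Let $W$ be smooth, tend to $0$ at infinity, and satisfy $\int|W|(H+\widehat H)\,d\mu<\infty$. Then (S) holds if $\Delta+W$ is subcritical, and (C) holds if it is critical.*

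The denominator in [GMS] is $(H(y)+H(\sqrt t))^2$, which gives an equivalent estimate by doubling.

Theorem A builds on Murata [Mu] and Grigor'yan [Gr]. To my knowledge it is the strongest result of its kind in the parabolic case. The related two-sided estimates for exterior domains and connected sums [GS1, GS2, GIS] assume (RCA) on the manifold or on each parabolic end. The papers [Ta, De] and the recent [DG] treat transient spaces.

### 1.2 New results

**The potentials.** For $N\ge0$ define
$$\Gamma(x,y)=\Big(\int_{d(x,y)}^{\langle x\rangle/2}\frac{s\,ds}{V(x,s)}\Big)_+,\qquad k_N(x)=\int\Gamma(x,y)N(y)\,d\mu(y).$$
Write $N\in\mathcal K$ if $\int NH\,d\mu<\infty$ and $\sup k_N<\infty$. Call $W$ **admissible** if $|W|\in\mathcal K$ and there is $\varepsilon>0$ such that, for all $x$ outside a compact set,
$$(1+\varepsilon)\int W_-f^2d\mu\le\int(|\nabla f|^2+W_+f^2)\,d\mu,\qquad f\in C_c^\infty(B(x,\langle x\rangle/8)).\tag{P}$$
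Condition (P) is automatic if $k_{W_-}\to0$ at infinity. Every potential in Theorem A is admissible (Section 9). Admissible potentials need not be smooth, be bounded, or tend to zero. Bounded, compactly supported changes preserve admissibility.

**The geometric factor.** Let $B_z=B(z,\langle z\rangle/200)$. Let $\omega(\cdot,z)$ be the solution of
$$(\Delta+1_{D_1})\,\omega(\cdot,z)=\langle z\rangle^{-2}1_{B_z}\quad\text{in }D_{8\langle z\rangle}$$
with Dirichlet boundary condition, extended by zero. It depends on neither $t$ nor $W$. Put
$$\Phi_c[\omega]=\frac1{V(x,\sqrt t)}\sup_{z\in M}\ \omega(x,z)\,\omega(y,z)\exp\Big(-c\frac{(d(x,z)+d(y,z))^2}{t}-c\frac t{\langle z\rangle^2}\Big).$$

**Theorem 1** (no connectivity assumption). *Let $W$ be admissible.*

*(a) If $\Delta+W$ is critical, then (C) holds.*

*(b) If $\Delta+W$ is subcritical, then $p^W\approx\Phi_c[\omega]$. In particular,*
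$$\frac{c}{H(\rho)^2}\,\mathcal G_C\le p^W\le C\,\frac{H(x)H(y)}{H(\rho)^2}\,\mathcal G_c.\tag{1.1}$$

Say that a set $E\subset M$ has **weakly connected annuli (WCA)** if, for some $A_0\ge1$, any $x,y\in E$ with $|x|=|y|=r$ can be joined by a path in
$$\{w\in M:\ |w|\le A_0r,\ \ H(w)\ge H(r)/A_0\}.$$
For $E=M$ this is strictly weaker than (RCA), and it can fail even when $M$ has one end (Section 9).

**Theorem 2** (necessary and sufficient conditions). *Suppose that at least one of $W_+,W_-$ lies in $\mathcal K$, as is the case whenever $W\ge0$.*

*(a) Estimate (S) holds if and only if $M$ satisfies (WCA), $W$ is admissible, and $\Delta+W$ is subcritical.*

*(b) If $M$ satisfies (WCA), then (C) holds if and only if $W$ is admissible and $\Delta+W$ is critical.*

The assumption on $W_\pm$ cannot simply be dropped. On $\mathbb R^2$, the periodic potential $W=-\Delta g/g$ with $g=2+\sin x_1$ satisfies (C).

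We do not evaluate $\omega$ in terms of volumes on every manifold. Besides the case (WCA), we obtain explicit estimates for several ends.

**Theorem 3.** *Let $E\ne E'$ be unbounded components of $M\setminus\overline D_{r_0}$, $r_0\ge1$, each satisfying (WCA). Let $W$ be admissible and $\Delta+W$ subcritical. Then (S) holds for $x,y\in E$, whereas*
$$p^W\approx\frac{H(x)+H(y)}{H(\rho)^2}\,\mathcal G_c\qquad(x\in E,\ y\in E').$$

**Method.** The proof of Theorem A uses Gaussian bounds for the measure $H^2\mu$, which can fail without (RCA). We use Gaussian bounds only for measures comparable to $\mu$. The main tool is Lemma 4, which changes a potential one Whitney ball at a time, in the spirit of the lifetime estimates of Cranston and McConnell [CM]. We also use classical gauge arguments [CZ], a first-passage decomposition as in [GS2], and Moser's logarithmic energy estimate.

## 2. Preliminaries

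### 2.1 Standard facts

Doubling and the Poincaré inequality persist when $\mu$ is multiplied by a measurable function bounded between positive constants. The facts below hold uniformly for such measures [SC, St, BGK], and our arguments apply to them too.

We write $aB$ for the concentric dilate of a ball $B$. Polynomial factors coming from doubling are absorbed into exponentials without comment.

There is $\delta\in(0,1]$ with $V(x,s)/V(x,r)\le C(s/r)^\delta$ for $s\le r$. For $r\ge1$,
$$H(2r)\le CH(r),\qquad \sum_{0\le k\le\log_2r}\frac{4^k}{V(2^k)}\asymp H(r).\tag{2.1}$$
In particular $r^2/V(r)\le CH(r)$.

The scale-invariant elliptic Harnack inequality holds. For a ball $B$ of radius $r$, and with $d=d(x,y)$, the Dirichlet heat kernel satisfies
$$p_B(t,x,y)\le \frac{C}{V(x,\sqrt t)}e^{-c(d^2/t+t/r^2)}\qquad(x,y\in B),\tag{2.2}$$
$$p_B(t,x,y)\ge \frac{c}{V(x,\sqrt t)}e^{-C(d^2/t+t/r^2)}\qquad(x,y\in\tfrac12B).\tag{2.3}$$
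Here (2.3) is the chained form of the near-diagonal lower bound. Integrating in $t$ gives
$$G_B(x,y)\le C\int_d^{3r}\frac{s\,ds}{V(x,s)}\ \text{ on }B\times B,\quad\text{with }\asymp\text{ on }\tfrac12B\times\tfrac12B.\tag{2.4}$$
Fix $\varepsilon_0\in(0,1)$ so small that, for every ball, $\varepsilon_0r^{-2}G_B1\le\frac12$ and $e^{\varepsilon_0t/r^2}p_B$ still satisfies (2.2), with a smaller $c$.

Let $p_D^U$ and $G_D^U$ be the Dirichlet heat kernel and Green operator of $\Delta+U$ in $D$. We omit $D=M$ and $U=0$. Let $X$ be the diffusion generated by $-\Delta$, let $\tau_D$ be its exit time from $D$, and put $e_U(t)=\exp(-\int_0^tU(X_s)ds)$.

Suppose $v=G_D^Uf$ with $f\ge0$, and let $T$ be the entrance time of a closed set $F$. The strong Markov property gives
$$v(x)\ge \mathbb E_x[e_U(T)v(X_T);\,T<\tau_D],\quad\text{with equality if }f=0\text{ off }F.\tag{2.5}$$
The inequality also holds for $v=G_D^U(\cdot,y)$. This yields the **domination principle**: if $f,f'\ge0$, $f'=0$ off $F$, and $G_D^Uf'\le aG_D^Uf$ on $F$, then the same inequality holds everywhere. If it holds on $\partial F$, it holds outside $F$.

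For $N\ge0$, the best constant in
$$\int Nf^2d\mu\le C\int(|\nabla f|^2+Uf^2)\,d\mu,\qquad f\in C_c^\infty(D),\tag{2.6}$$
is the norm of $f\mapsto G_D^U(Nf)$ on $L^2(N\mu)$. By Schur's test it is at most $\|G_D^UN\|_\infty$.

Finally, we use basic criticality theory [Mu, PT, Gr]. If $\Delta+W\ge0$, it has a positive continuous solution $g$, and multiplication by $g$ conjugates $\Delta+W$ to the Laplacian of $g^2\mu$. The operator is critical exactly when the diffusion of $g^2\mu$ is recurrent. It is subcritical exactly when $\Delta+W-\theta1_{D_1}\ge0$ for some $\theta>0$.

### 2.2 Local estimates

Suppose the gauge $\phi(x)=\mathbb E_x[e_U(\tau_B)]$ satisfies $L^{-1}\le\phi\le L$ on a ball $B$. Then $\phi$ conjugates $\Delta+U$ on $B$ to the Laplacian of $\phi^2\mu$. Hence the Harnack inequality and (2.2)–(2.4) hold for $\Delta+U$ on $B$, with constants depending on $L$. We call this the **gauge principle**. By Jensen's inequality and Khasminskii's lemma, it applies whenever $G_BU_+\le C$ and $G_BU_-\le\frac12$.

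In Lemmas 1 and 2, $N\ge0$ is a potential with $k_N$ bounded, and $\lambda\ge0$. The constants do not depend on $\lambda$ or $U$.

**Lemma 1.** *Let $B=B(x,r)$ with $r\le\langle x\rangle/8$.*

*(a) We have $G_B\le C\Gamma$, and (2.3), (2.4) hold for $p_B^N$, $G_B^N$.*

*(b) If $-\varepsilon_0r^{-2}\le U\le N+\lambda$, every solution $v\ge0$ of $(\Delta+U)v=0$ in $B$ satisfies $\sup_{B/2}v\le Ce^{Cr\sqrt\lambda}\inf_{B/2}v$.*

*Proof.* For $y\in B$ we have $3r\le\langle y\rangle/2$, so (2.4) gives $G_B\le C\Gamma$. Thus $G_BN\le C$. The gauge principle now gives (a), and also (b) when $\lambda r^2\le4$. If $\lambda r^2>4$, apply this case along a chain of $O(r\sqrt\lambda)$ balls of radius $\lambda^{-1/2}$ centred in $B/2$. ∎

For $A\ge2$ define
$$\omega_A^U(x,z)=\langle z\rangle^{-2}\,G^U_{D_{A\langle z\rangle}}1_{B_z}(x).$$
It increases with $A$ and decreases with $U$. The function $\omega$ of Theorem 1 is the case $A=8$, $U=1_{D_1}$.

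**Lemma 2.** *Let $R=\langle z\rangle$ and $S=AR$. With constants independent of $A$:*

*(a) $\omega_A^N(\cdot,z)\le CA^2$ everywhere, and $\omega_A^N(\cdot,z)\ge c$ on $8B_z$.*

*(b) If $-\varepsilon_0S^{-2}\le U\le N+\lambda$ and $4B_w\subset D_S$, then $v=\omega_A^U(\cdot,z)$ satisfies*
$$\sup_{2B_w}v\le Ce^{C\langle w\rangle\sqrt\lambda}\inf_{2B_w}v.$$

*Proof.* The upper bound in (a) follows from (2.2). For $U$ as in (b), let $v'=R^{-2}G^U_{16B_z}1_{B_z}$. Then $v'\le C$ by (2.2). Integrate the lower bound of Lemma 1(a) over $[t_0,2t_0]$, where $t_0=R^2/(1+R\sqrt\lambda)$. This gives $v'\ge ce^{-CR\sqrt\lambda}$ on $8B_z$, and taking $\lambda=0$ completes (a).

If $4B_w\cap B_z=\emptyset$, then (b) is Lemma 1(b). Otherwise $\langle w\rangle\asymp R$ and $2B_w\subset8B_z$. The function $v'$ satisfies the required inequality by the bounds just proved. So does $v-v'$, since it is a nonnegative solution in $16B_z$. ∎

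By doubling, we can fix a set $\mathcal Z$ such that the balls $B_z$, $z\in\mathcal Z$, cover $M$, and each shell $\{2^k\le\langle z\rangle<2^{k+1}\}$ contains at most $C$ points of $\mathcal Z$. The balls $16B_z$, $z\in\mathcal Z$, then have bounded overlap.

## 3. A compactly supported potential

Let $q=\theta1_{D_1}$ with $\theta>0$ fixed, and put
$$K(x,y)=\min(H(x),H(y))+\Gamma(x,y).$$
By monotone convergence as $|x|\to\infty$,
$$N\in\mathcal K\iff\sup_x\int K(x,y)N(y)\,d\mu(y)<\infty.\tag{3.1}$$

**Lemma 3.** *Fix $A\ge4$.*

*(a) $G^q_{D_S}q\asymp H(S)^{-1}G_{D_S}q$ for $S\ge4$.*

*(b) $\omega_A^q(x,z)\le CH(x)/H(z)$ for all $x$, and $\omega_A^q(x,z)\ge c/H(z)$ for $|x|<2\langle z\rangle$.*

*(c) $G^q\le CK$.*

*Proof.* (a) Let $D=D_S$. By (2.4), $G_Dq\asymp H(S)$ on $D_1$. Insert this in the resolvent identity $G_Dq=G_D^q\big(q(1+G_Dq)\big)$.

(b) Let $R=\langle z\rangle$ and $D=D_{AR}$. By (2.2) and (2.3), $\omega_A^0(\cdot,z)\asymp1$ on $D_{2R}$. Symmetry and (a) give
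$$\int q\,\omega_A^q(\cdot,z)\,d\mu=\frac1{R^2}\int_{B_z}G_D^qq\,d\mu\asymp\frac1{H(R)}\int q\,\omega_A^0(\cdot,z)\,d\mu\asymp\frac1{H(R)}.\tag{3.2}$$
By Lemma 2(b), it follows that $\omega_A^q(\cdot,z)\asymp1/H(R)$ on $\overline D_1$. Hence $\omega_A^0-\omega_A^q=G_D^q(q\omega_A^0)$ is at most $CH(R)\omega_A^q$ on $\overline D_1$. By domination this holds everywhere, which proves the lower bound.

Next let $v$ be either $\omega_A^q(\cdot,z)$ with $\langle x\rangle\le R$, or $G^q(\cdot,y)$. By (2.5) and Lemma 2(a),
$$v\ge c\,\Big(\inf_{\overline B_x}v\Big)\,\omega_4^q(\cdot,x).$$
Integrating against $q$ and using (3.2) gives
$$\inf_{\overline B_x}v\le CH(x)\int qv\,d\mu.\tag{3.3}$$
With (3.2) and Lemma 2(b), this proves the upper bound for $\langle x\rangle\le R$. For $\langle x\rangle>R$, use Lemma 2(a).

(c) Since $G^qq\le1$, (3.3) and Lemma 1(b) give $G^q(x,y)\le CH(x)$ for $y\notin4B_x$. For $y\in B=B(x,\langle x\rangle/8)$ we then have
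$$G^q(x,y)\le G_B(x,y)+\sup_{\partial B}G^q(x,\cdot)\le C\Gamma(x,y)+CH(x).$$
This proves (c) if $\langle y\rangle\ge\langle x\rangle/2$. Otherwise $x\notin4B_y$, and $G^q(x,y)\le CH(y)$ by symmetry. ∎

The strong Markov property and (b) give a **separation bound**. If every path in $D_{A\langle z\rangle}$ from $x$ to $B_z$ meets $\overline D_s$, then
$$\omega_A^q(x,z)\le\sup_{\overline D_s}\omega_A^q(\cdot,z)\le C\,\frac{H(s)}{H(z)}.\tag{3.4}$$

## 4. The comparison lemma

We compare different potentials at the price of doubling the domain. This avoids any need for regularity of geodesic spheres.

**Lemma 4.** *Let $A\ge2$, $S=A\langle z\rangle$ and $\lambda_1=\varepsilon_0/(4S^2)$. The following hold with $C$ independent of $z$, $A$ and $\lambda$.*

*(a) If $N\ge0$, $k_N$ is bounded and $\lambda\ge0$, then*
$$\omega_A^{N-\lambda_1}(\cdot,z)\le Ce^{CS\sqrt\lambda}\,\omega_{2A}^{N+\lambda}(\cdot,z).$$

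*(b) If $N\in\mathcal K$, then $\omega_A^q(\cdot,z)\le C\,\omega_{2A}^{q+N}(\cdot,z)$.*

*Proof.* In (a), put $U=N+\lambda$ and $F=(\lambda+\lambda_1)1_{D_S}$. In (b), put $U=q+N$ and $F=N1_{D_S}$.

Let $B_i=B_{z_i}$, $1\le i\le n$, be the balls with $z_i\in\mathcal Z$ that meet $D_S$, and let $r_i=\langle z_i\rangle$. Then $4B_i\subset D:=D_{2S}$. Write $F=\sum F_i$, where $0\le F_i\le F1_{B_i}$, and set
$$U_i=U-F+F_1+\dots+F_i,\qquad v_i=\omega_{2A}^{U_i}(\cdot,z)\qquad(0\le i\le n).$$
In both parts the left side is at most $v_0$, and the function on the right is $v_n$. The resolvent identity has the two forms
$$v_{i-1}-v_i=G_D^{U_{i-1}}(F_iv_i)=G_D^{U_i}(F_iv_{i-1}).$$
The first form and Lemma 2(b) give
$$v_{i-1}-v_i\le Ce^{Cr_i\sqrt\lambda}\,\big(G_D^{U_{i-1}}F_i\big)\,v_i\quad\text{on }\overline{2B_i},\tag{4.1}$$
where $\lambda=0$ in case (b). The second form lets us apply the domination principle for $\Delta+U_i$.

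(a) Let $\lambda'=\lambda+\lambda_1$. By (2.2) and the choice of $\varepsilon_0$ and $\delta$,
$$G_D^{-\lambda_1}1_{B_i}\le C\int_0^\infty e^{-ct/S^2}(r_i/\sqrt t)^\delta\,dt\le CS^2(r_i/S)^\delta.$$
So (4.1) and domination give, everywhere,
$$v_{i-1}\le\big(1+Ce^{Cr_i\sqrt\lambda}\lambda'S^2(r_i/S)^\delta\big)v_i\le\exp\big(Cr_i\sqrt\lambda+CS\sqrt{\lambda'}\,(r_i/S)^{\delta/2}\big)v_i.$$
Here we used $1+ab\le ae^{\sqrt b}$ for $a\ge1$, $b\ge0$. Each dyadic shell contains boundedly many $z_i$, so $\sum r_i\le CS$ and $\sum(r_i/S)^{\delta/2}\le C$. Multiplying over $i$ and using $S\sqrt{\lambda'}\le S\sqrt\lambda+1$ proves (a).

(b) Now $G_D^{U_{i-1}}\le G^q\le CK$, so $G_D^{U_{i-1}}F_i\le C$ by (3.1). For $x\in\partial(2B_i)$ and $y\in B_i$, (2.1) gives $K(x,y)\le CH(y)$. Hence on $\partial(2B_i)$ we have the better bound $G_D^{U_{i-1}}F_i\le C\int F_iH\,d\mu$. By (4.1) and domination,
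$$v_{i-1}\le\Big(1+C\int F_iH\,d\mu+C1_{2B_i}\Big)v_i.$$
The product of these factors is bounded, because $\int NH\,d\mu<\infty$ and the balls $2B_i$ have bounded overlap. ∎

## 5. Heat kernels of nonnegative potentials

The next result does not require $\int NH\,d\mu<\infty$. It covers, for example, every potential with $0\le N\le C\langle x\rangle^{-2}$.

**Proposition 5.** *Let $N\ge0$ with $k_N$ bounded, and fix $A\ge2$. Then*
$$c\,\Phi_C[\omega_A^N]\le p^N\le C\,\Phi_c[\omega_4^N].$$

*Proof of the upper bound.* For $z\in\mathcal Z$ put $R=\langle z\rangle$ and $D=D_{2R}$. Let $u_z(t,x,y)$ be the contribution to the Feynman–Kac formula for $p^N(t,x,y)$ of the paths that stay in $D$ and meet $B_z$. It is symmetric in $x$ and $y$. Every path has a point farthest from $o$, and this point lies in some $B_z$. Therefore
$$p^N\le\sum_{z\in\mathcal Z}u_z.$$

For boundedly many $z$, both $x$ and $y$ lie in $3B_z$. In that case $y\in8B_x$, and $u_z\le C\mathcal G_c\,e^{-ct/\langle x\rangle^2}$ by (2.2). By Lemma 2(a), this is at most a constant times the term of $\Phi_c[\omega_4^N]$ at the point $x$.

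For any other $z$ with $u_z\ne0$ we have $x,y\in D$, and by symmetry we may assume $y\notin3B_z$. Let $\lambda_1=\varepsilon_0/(16R^2)$ and $v=\omega_2^{N-\lambda_1}(\cdot,z)$. Then $v\ge c$ on $8B_z$, and $v\le C\omega_4^N(\cdot,z)$ by Lemma 4(a). Let $T_j$ be the entrance time of $\overline{jB_z}$. By (2.5),
$$\mathbb E_w\big[e^{\lambda_1T_j}e_N(T_j);\,T_j<\tau_D\big]\le Cv(w),\qquad j=2,3.\tag{5.1}$$
For $x'\in\overline{2B_z}$, $y'\in\partial(3B_z)$ and $s\le t$, (2.2) gives
$$e^{\lambda_1s}p_D^N(s,y',x')\le m:=CV(R)^{-1}e^{-cR^2/t}.$$
Decompose a path from $y$ to $x'$ at time $T_3$ and use (5.1). This gives
$$e^{\lambda_1s}p_D^N(s,x',y)\le Cm\,v(y)\qquad(s\le t).$$
Now decompose a path from $x$ to $y$ at time $T_2$:
$$u_z(t,x,y)\le \mathbb E_x\big[e_N(T_2)\,p_D^N(t-T_2,X_{T_2},y);\,T_2<t\wedge\tau_D\big]\le Cm\,e^{-\lambda_1t}v(x)v(y).$$
Hence
$$u_z\le \frac{C}{V(x,\sqrt t)}\,\omega_4^N(x,z)\,\omega_4^N(y,z)\,e^{-c(R^2/t+t/R^2)}.$$
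Since $d(x,z)+d(y,z)\le6R$, half of the exponent yields a term of $\Phi_c[\omega_4^N]$. The other half makes the sum over $z$ converge, because $\sum_ke^{-c(4^k/t+t/4^k)}\le C$ uniformly in $t$.

*Proof of the lower bound.* Fix $z\in M$ and put $R=\langle z\rangle$. Let $P_s^N$ be the semigroup. We first show that
$$I:=R^{-2}\int_0^tP_s^N1_{B_z}(x)\,ds\ \ge\ ce^{-CR^2/t}\,\omega_A^N(x,z)\qquad(t\le R^2).\tag{5.2}$$
For $S\ge AR$ write $a(S)=\omega^N_{S/R}(x,z)$. Apply Lemma 4(a) and split the time integral defining $\omega^{N+\lambda}_{2S/R}$ at $t$. This gives
$$a(S)\le C_1e^{C_1S\sqrt\lambda}\big(I+e^{-\lambda t}a(2S)\big).$$
Take $\sqrt\lambda=bS/t$ and put $f(S)=e^{-C_1bS^2/t}a(S)$. Then
$$f(S)\le C_1I+C_1e^{(4C_1b-b^2)S^2/t}f(2S).$$
As $S^2/t\ge1$, a large fixed $b$ makes the last coefficient at most $\frac12$. The function $f$ is bounded by Lemma 2(a), so $\sup f\le2C_1I$. Taking $S=AR$ proves (5.2).

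Now let $t>0$ be arbitrary. We bound $p^N$ below by the term of $\Phi_C[\omega_A^N]$ at $z$, and may assume $x,y\in D_{AR}$. Put $\ell=d(x,z)+d(y,z)$.

If $\ell<R/25$, then $x,y\in8B_z$. The required bound follows from Lemma 1(a) on $16B_z$ and from $\omega_A^N\le C$.

If $\ell\ge R/25$, apply (5.2) at time $\min(t/3,R^2)$. There is $s_1\in(0,t/3]$ with
$$P_{s_1}^N1_{B_z}(x)\ge ce^{-CR^2/t}\omega_A^N(x,z),$$
and likewise a time $s_2$ for $y$. By the semigroup property and Lemma 1(a),
$$\begin{aligned}p^N(t,x,y)&\ge P^N_{s_1}1_{B_z}(x)\,P^N_{s_2}1_{B_z}(y)\inf_{B_z\times B_z}p^N(t-s_1-s_2,\cdot,\cdot)\\&\ge\frac c{V(x,\sqrt t)}\,\omega_A^N(x,z)\,\omega_A^N(y,z)\,e^{-C(R^2/t+t/R^2)}.\end{aligned}$$
Since $R\le25\ell$, this finishes the proof. ∎

## 6. Signed potentials and the proof of Theorem 1

From now on $q=1_{D_1}$. We use the following result.

**Theorem B** (Frazier, Nazarov and Verbitsky [FNV, Theorem 3.1]). *Let $k$ be a symmetric kernel with values in $(0,\infty]$ on a $\sigma$-finite measure space. Suppose that $1/k$ satisfies the triangle inequality up to a factor $\kappa$. If the integral operator $T$ of $k$ has $L^2$ norm $\|T\|<1$, then*
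$$\sum_{j\ge0}T^j1\le e^{C\,T1},\qquad C=C(\kappa,\|T\|).$$

**Proposition 6.** *If $W$ is admissible and $\Delta+W$ is critical, its positive solution $g$ satisfies $g\asymp1$.*

*Proof. Step 1: a uniform Harnack inequality.* Let $|x|$ be large, $B^*=B(x,\langle x\rangle/8)$ and $B=\frac12B^*$. Consider the kernel $k=G_{B^*}^{W_+}$ on $(B,W_-\mu)$.

By Lemma 1(a) and doubling, $k(y,v)\le Ck(y,w)$ whenever $d(y,v)\ge d(y,w)/2$. By symmetry, $\min(k(y,v),k(v,w))\le Ck(y,w)$ for all $y,v,w\in B$. This is the required quasi-triangle inequality.

Lemma 1(a) gives $T1\le C$. Condition (P) and (2.6) give $\|T\|\le(1+\varepsilon)^{-1}$. Expanding the gauge in powers of $W_-$ and applying Theorem B, we obtain
$$\mathbb E_y[e_W(\tau_B)]\le\sum_{j\ge0}T^j1(y)\le C\qquad(y\in B).$$
Also $\mathbb E_y[e_{W_+}(\tau_B)]\ge c$ by Jensen's inequality. By the gauge principle, all operators $\Delta+U$ with $W\le U\le W_+$ satisfy the Harnack inequality on $B$, uniformly in $x$ and $U$.

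*Step 2: the upper bound.* Let $r$ be large, $\Omega=M\setminus\overline D_r$ and $\tau=\tau_\Omega$. Note that $G_\Omega\le G^q\le CK$. Since the diffusion of $g^2\mu$ is recurrent,
$$g(x)=\mathbb E_x[e_W(\tau)g(X_\tau)].\tag{6.1}$$
For $n>r$ let $W_n=W_+-W_-1_{D_n}$ and $g_n(x)=\mathbb E_x[e_{W_n}(\tau)g(X_\tau)]$. Then $g_n\uparrow g$, and $(\Delta+W_n)g_n=0$ in $\Omega$. Each $g_n$ is bounded by $\max_{\overline D_n}g$, because $W_n\ge0$ outside $D_n$.

Put $m=\max_{\overline D_{2r}}g$. Duhamel's formula gives
$$g_n\le m+G_\Omega(W_-g_n).\tag{6.2}$$
By Fubini's theorem and doubling, $\int_{B_x}\Gamma(x',y)\,d\mu(x')\le C\langle x\rangle^2$. This integral vanishes unless $\langle y\rangle\asymp\langle x\rangle$. So by (2.1), the average of $K(\cdot,y)$ over $B_x$ is at most $CH(y)$.

For $|x|\ge2r$, average (6.2) over $B_x$ and use Step 1. For $|x|<2r$ we have $g_n(x)\le m$. Therefore
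$$\|g_n\|_\infty\le Cm+C\|g_n\|_\infty\int_\Omega W_-H\,d\mu,$$
with $C$ independent of $r$ and $n$. Fix $r$ so that $C\int_\Omega W_-H\,d\mu\le\frac12$. Letting $n\to\infty$ gives $g\le2Cm$.

*Step 3: the lower bound.* Since $M$ is parabolic, $\tau<\infty$ almost surely. By (6.1), Jensen's inequality and (3.1),
$$g\ge\big(\min_{\overline D_r}g\big)\exp(-G_\Omega W_+)\ge c.\qquad∎$$

**Proof of Theorem 1.** (a) The kernel $p^W$ equals $g(x)g(y)$ times the heat kernel of $g^2\mu$. By Proposition 6 this measure is comparable to $\mu$, so (C) holds.

(b) Let $\theta$ be the largest number with $\Delta+W-\theta q\ge0$. Then $0<\theta<\infty$, and this operator is critical. By Proposition 6 it has a solution $g\asymp1$.

Mark objects associated with $g^2\mu$ by a tilde. The class $\mathcal K$ is the same for both measures. Conjugation gives
$$p^W\asymp\tilde p^{\,\theta q},\qquad\omega_A^{W+U}\asymp\tilde\omega_A^{\,\theta q+U}\quad(U\ge0).$$
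Apply Lemma 4(b), first for $\mu$ and then for $g^2\mu$:
$$\omega_A^q\le C\omega_{2A}^{q+|W|}\le C\omega_{2A}^W\asymp\tilde\omega_{2A}^{\,\theta q},$$
$$\tilde\omega_4^{\,\theta q}\le C\tilde\omega_8^{\,\theta q+|W|+q}\asymp\omega_8^{W+|W|+q}\le\omega_8^q.$$
Proposition 5 for $g^2\mu$ now gives, for every fixed $A\ge4$,
$$c\,\Phi_C[\omega_A^q]\le p^W\le C\,\Phi_c[\omega_8^q].\tag{6.3}$$
The case $A=8$ is the main assertion.

To deduce (1.1), note that only points $z$ with $8\langle z\rangle>\max(|x|,|y|)$ contribute to the upper bound. For these, (2.1) gives
$$H(z)^{-2}e^{-ct/\langle z\rangle^2}\le CH(\rho)^{-2}.\tag{6.4}$$
With Lemma 3(b), this proves the upper bound in (1.1).

For the lower bound, assume $|x|\ge|y|$. Take $z=x$ if $\rho=\langle x\rangle$, and otherwise take any $z$ with $|z|=\sqrt t$. Then $\langle z\rangle=\rho$ and $d(x,z)+d(y,z)\le d(x,y)+4\sqrt t$. So (6.3) gives
$$p^W\ge c\,\omega_A^q(x,z)\,\omega_A^q(y,z)\,\mathcal G_C.\tag{6.5}$$
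Lemma 3(b) completes the proof. ∎

## 7. Explicit estimates under (WCA)

**Lemma 7.** *Let $E$ be $M$ or an unbounded component of $M\setminus\overline D_{r_0}$. Suppose that $E$ satisfies (WCA) with constant $A_0$, and let $A=8A_0$. Then*
$$\omega_A^q(x,z)\ge c\,H(x)/H(z)\qquad(x,z\in E,\ \langle x\rangle\le\langle z\rangle).$$

*Proof.* Write $\omega_A=\omega_A^q$.

*Step 1: if $x,y\in E$ and $|x|=|y|=r\ge2$, then $\omega_A(x,y)\ge c$.*

By the resolvent identity, Lemma 3(a) and (2.4),
$$\omega_4^q(x,y)\ge\omega_4^0(x,y)-CG^q_{D_{4r}}q(x)\ge c-C\frac{r^2}{V(r)H(r)}.$$
This settles the case $r^2/V(r)\le\eta H(r)$, for a small fixed $\eta>0$. Assume therefore that $V(r)/r^2\le1/(\eta H(r))$.

Let $v=\omega_A(\cdot,y)$ and $f=\log v$. Put $\phi=\chi\min(H/H(r),1)$, where $\chi$ is a Lipschitz cutoff with $\chi=1$ on $D_{2A_0r}$, $\chi=0$ off $D_{4A_0r}$, and $|\nabla\chi|\le1/r$. Summing over dyadic shells and using (2.1) gives $\int_{D_r}|\nabla H|^2d\mu\le CH(r)$. Testing $(\Delta+q)v\ge0$ against $\phi^2/v$ therefore yields
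$$\int\phi^2|\nabla f|^2d\mu\le\int(4|\nabla\phi|^2+2q\phi^2)\,d\mu\le\frac C{H(r)}+\frac{CV(r)}{r^2}\le\frac C{H(r)}.$$

Take a path from $x$ to $y$ given by (WCA). Among the balls of our cover that meet it, choose a chain of distinct balls $B_i=B_{z_i}$, $1\le i\le n$, with $x\in B_1$, $y\in B_n$ and $B_i\cap B_{i+1}\ne\emptyset$. Then $B_{i+1}\subset4B_i$, and $\phi\ge c$ on $4B_i$.

Let $f_B$ denote the mean of $f$ over $B$. The Poincaré and Cauchy–Schwarz inequalities, together with (2.1), give
$$|f_{B_1}-f_{B_n}|^2\le C\Big(\sum_i\frac{\langle z_i\rangle^2}{V(\langle z_i\rangle)}\Big)\sum_i\int_{4B_i}|\nabla f|^2d\mu\le CH(r)\cdot\frac1{H(r)}=C.$$
By Lemma 2(b), $f(x)-f_{B_1}$ and $f(y)-f_{B_n}$ are bounded. Since $v(y)\ge c$, we conclude that $v(x)\ge c$.

*Step 2.* Let $r=|x|$ and $R=\langle z\rangle$. For bounded $r$, the lemma follows from Lemma 3(b). For large $r$, Lemma 2(b) lets us replace $x$ by the midpoint of a minimizing geodesic from $x$ to $o$, which still lies in $E$. So we may assume that $r$ is large and $r\le R/2$.

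Cover the sphere $\{|y|=r\}$ by boundedly many balls $B_{y_j}$ centred on it. By (2.5) at time $\tau_{D_r}$ and Lemma 2,
$$\omega_A(o,z)\le C\sum_j\omega_A(o,y_j)\,\omega_A(y_j,z).$$
By Lemma 3(b), some $y=y_j$ therefore satisfies $\omega_A(y,z)\ge cH(r)/H(R)$.

If $y\notin E$, then (3.4) gives $\omega_A(y,z)\le C/H(R)$, which is impossible for large $r$. Hence $y\in E$. Finally, (2.5), Lemma 2 and Step 1 give
$$\omega_A(x,z)\ge c\,\omega_A(x,y)\,\omega_A(y,z)\ge c\,H(r)/H(R).\qquad∎$$

**Proof of Theorem 3 and of sufficiency in Theorem 2.** Let $E$ be as in Lemma 7, and let $x\in E$ with $|x|\ge|y|$. Since $E$ is connected and unbounded, the point $z$ in (6.5) can be chosen in $E$.

If $y\in E$, then (6.5) and Lemma 7 give the lower bound in (S). The upper bound is (1.1). Taking $E=M$ proves sufficiency in Theorem 2(a). Sufficiency in Theorem 2(b) is Theorem 1(a).

Now let $y\in E'$. The assumption $|x|\ge|y|$ is harmless, by symmetry between $E$ and $E'$. In (6.5), use Lemma 7 for $x$ and Lemma 3(b) for $y$. This gives the lower bound of Theorem 3, because $H(x)\ge H(y)$.

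For the upper bound, suppose $\langle z\rangle>2r_0$. Then $B_z$ lies in one component of $M\setminus\overline D_{r_0}$, so (3.4) with $s=r_0$ applies to $x$ or to $y$. With Lemma 3(b),
$$\omega(x,z)\,\omega(y,z)\le C\,\frac{H(x)+H(y)}{H(z)^2}.$$
For $\langle z\rangle\le2r_0$ the same bound follows from $\omega\le C$. Now apply (6.3) and (6.4). ∎

## 8. Necessity in Theorem 2

**(a)** Assume (S).

*The Green function.* Let $\rho_0=\max(\langle x\rangle,\langle y\rangle)$. Since $H\to\infty$,
$$\int_{\rho_0^2}^\infty p^W\,dt\asymp H(x)H(y)\int_{\rho_0^2}^\infty\frac{dt}{H(\sqrt t)^2V(\sqrt t)}=\min(H(x),H(y)).$$
If $d(x,y)<\langle x\rangle/4$, the integral over $(0,\rho_0^2)$ is comparable to $\Gamma(x,y)$. Otherwise $d(x,y)\ge\rho_0/5$, and by (2.1) both that integral and $\Gamma(x,y)$ are at most $C\min(H(x),H(y))$. Hence $G^W\asymp K$, and $\Delta+W$ is subcritical.

*Admissibility.* Put $P=W_++q$ and $Q=W_-+q$, so that $W=P-Q$. By recurrence,
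$$G^PP(x)=1-\mathbb E_x[e_P(\infty)]=1.$$
Applying the identity of nonnegative kernels $G^W=G^P+G^WQG^P$ to $P$ gives
$$G^WP=1+G^WQ.$$
By (3.1) and the hypothesis, one of $G^WP$ and $G^WQ$ is bounded. Hence both are, and $|W|\in\mathcal K$. Since $G^WW_-$ is bounded, (2.6) with $U=W$ and $N=W_-$ gives (P). So $W$ is admissible, and Theorem 1(b) applies.

*Connectivity.* Suppose that points with $|x|=|y|=r$ violate (WCA) with a large constant $L$. Then $H(r)>L$, since otherwise they could be joined through $o$. Choose $s$ with $H(s)=H(r)/L$. Every path from $x$ to $y$ in $D_{Lr}$ meets $\overline D_s$.

Consider the terms in the supremum defining $\Phi_c[\omega]$ at $t=r^2$.

- If $\langle z\rangle\le r/8$, the term vanishes.
- If $\langle z\rangle>Lr/8$, the term is at most $Ce^{-cL^2}$.
- In the remaining range, (2.1) shows that the connected set $B_z$ misses $\overline D_s$ when $L$ is large. So (3.4) applies to $x$ or to $y$, and the term is at most $C/L$.

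With the lower bound in (S), this gives
$$c\le V(x,r)\,p^W(r^2,x,y)\le C\big(L^{-1}+e^{-cL^2}\big).$$
Thus $L$ is bounded, and (WCA) holds.

**(b)** Assume (WCA) and (C). The functions $u_\lambda=\lambda G^{W+\lambda}1$ satisfy $u_\lambda\asymp1$ uniformly in $\lambda>0$, and $(\Delta+W+\lambda)u_\lambda=\lambda$. By local elliptic estimates, a subsequence converges as $\lambda\to0$ to a solution $g\asymp1$ of $(\Delta+W)g=0$. So $\Delta+W\ge0$. The operator is critical, because (C) and parabolicity give $G^W=\infty$.

The operator $\Delta+W+q$ is conjugate to $\tilde\Delta+q$ on $(M,g^2\mu)$. This space also satisfies (WCA), since $\tilde H\asymp H$. By the sufficiency already proved, $p^{W+q}$ satisfies (S). One of $(W+q)_\pm$ lies in $\mathcal K$, so part (a) shows that $W+q$ is admissible. Hence so is $W$. ∎

## 9. Comparison with Theorem A

**Potentials.** If $k_{W_-}\to0$ at infinity, then (P) follows from Lemma 1(a) and (2.6). Splitting the integral defining $\Gamma$ at $s=1$ gives
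$$k_{|W|}(x)\le\tfrac12\sup_{B(x,1)}|W|+C\int_{B(x,\langle x\rangle/2)}|W|\,\widehat H\,d\mu.$$
Under the hypotheses of Theorem A the right side tends to zero, so $W$ is admissible. Also, (RCA) implies (WCA) by (2.1). Thus Theorem 2 contains Theorem A.

The function $\widehat H$ is unnecessary when $|W|\le C\langle x\rangle^{-2}$. Splitting at $s=\eta\langle x\rangle$ instead gives
$$k_{|W|}(x)\le C\eta^2+C_\eta\int_{B(x,\langle x\rangle/2)}|W|H\,d\mu.$$
So such a potential is admissible as soon as $\int|W|H\,d\mu<\infty$.

**Two ends.** On $\mathbb R\times S^1$ we have $H(x)\asymp\langle x\rangle$. Take $x,y$ in opposite ends with $|x|=|y|=\sqrt t$ large. For subcritical admissible $W$, Theorem 3 gives $p^W\asymp t^{-1}$, whereas (S) would give $t^{-1/2}$.

**One end.** Let $R_k=2^{k^2}$ for $k\ge3$. Form a tree by attaching a segment of length $kR_k$ to the half-line at each point $R_k$. Thicken it to a surface $M$, using unit cylinders, a fixed pair of pants and a fixed cap. This surface has one end and fails (RCA).

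Give the tree and the surface a density comparable to $w(|x|)$, where $w$ is positive, nondecreasing, doubling, and constant on each $[R_k,(k+1)R_k]$. Then $V(x,r)\asymp\min(r,r^2)\,w(|x|+r)$, so doubling holds.

On the tree, write $w(x)=w(|x|)$. The arc between two points $x,y$ of a ball $B$ of radius $r$ stays in $B$, and $w\ge\min(w(x),w(y))$ along it. Hence
$$|f(x)-f(y)|^2w(x)w(y)\le2r\,(w(x)+w(y))\int_B|f'|^2w.$$
The total length of $B$ is at most $Cr$, so integrating in $x$ and $y$ gives the Poincaré inequality. It passes to $M$ by invariance under rough isometries [CS]. Moreover $H(r)\asymp1+\int_1^rds/w(s)$ for $r\ge1$.

- For $w=1$, (WCA) fails. Then (S) is false for every admissible potential, while Theorem 1 gives matching bounds.
- Let $w=R_k$ on $[R_k,\sqrt{R_kR_{k+1}}]$ and $w(r)=r^2/R_{k+1}$ on $[\sqrt{R_kR_{k+1}},R_{k+1}]$. Then $w(r)\le r$ for large $r$, so $M$ is parabolic and $H(R_k)\ge ck^2$. On the other hand, $H((k+1)R_k)-H(R_k)\le Ck$. So (WCA) holds, and (S) holds for every subcritical admissible potential, although (RCA) fails.
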